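\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}

\begin{document}

\title[Inertia in binary forms]{A Short Proof of Reznick's Theorem on Inertia in Binary Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11E76, 15A21}

\begin{abstract}
Reznick proved that every real binary quartic has a unique signature,
while some binary sextics have two. We give a short, self-contained
proof. The quartic case comes from Lagrange interpolation, and the
sextic case from the secant lines of a parabola. We also observe that
uniqueness fails in every even degree above four.
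\end{abstract}
\maketitle

\section{Introduction and Overview}

Write $F_{2,d}$ for the space of real binary forms of degree $d$. A
{\it representation} of $p \in F_{2,d}$ is an identity with real
coefficients
\begin{equation}\label{E:rep}
p(x,y) = \sum_{j=1}^r c_j \ell_j^d, \qquad
\ell_j = \al_j x + \be_j y \neq 0, \quad c_j \neq 0.
\end{equation}
It is {\it honest} if no two of the $\ell_j$ are proportional. By
Vandermonde's determinant, any $d+1$ pairwise non-proportional $d$-th
powers are a basis of $F_{2,d}$, so representations exist. The least
possible $r$ is the {\it length} of $p$. A non-zero form {\it splits}
if it is a product of real linear forms.

Now let $d=2s$. Following Reznick \cite{R2}, we call $(a,b)$ the {\it
badge} of \eqref{E:rep} when $a$ of the $c_j$ are positive and $b$ are
negative, and we write $(a,b) \preceq (a',b')$ when $a \le a'$ and
$b \le b'$. The minimal badges of honest representations of $p$ are its
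{\it signatures}. They form a set $\mathcal S(p)$, whose element is
written $S(p)$ if there is only one. Length and signatures are
invariant under invertible linear changes of variables. Note that
collecting proportional terms in a dishonest representation produces an
honest one with a strictly smaller badge.

For quadratic forms, uniqueness of the signature is Sylvester's Law of
Inertia. The main theorem of \cite{R2} is that this law remains true
for binary quartics and is false for binary sextics. The failure can be
seen in the identity
\begin{equation}\label{E:ex}
\begin{gathered}
3(x+y)^6 + 3(x-y)^6 + 6y^6 - (x+\sqrt2\, y)^6 - (x-\sqrt2\, y)^6 \\
= 4x^6 + 30x^4y^2 - 30x^2y^4 - 4y^6.
\end{gathered}
\end{equation}
Interchanging $x$ and $y$ negates this form, so it has badges $(3,2)$
and $(2,3)$. We shall see that both are minimal.

The only earlier proof of the theorem that we know is the original one.
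For quartics, it quotes from the memoir \cite{R1} the structure theory
of the cone of sums of $2s$-th powers, and deduces inequalities for
pairs of incomparable signatures. For sextics, it uses Sylvester's 1851
theorem on canonical forms and searches the kernels of Hankel matrices
for forms with distinct real zeros. Forms that split are treated by
Sylvester's rule of signs. The later papers \cite{BS,CR,CO,R3} study the
real length of binary forms.

The proof below needs neither the cone theory, nor the inequalities,
nor these two theorems of Sylvester. The cone theory is replaced by one
interpolation formula. The Hankel systems are replaced by the equation
of a secant of a parabola, which gives both the upper and the lower
bounds on length. The sextic examples and several individual steps are
Reznick's; we credit these where they occur, and prove them again.

Section two contains three short lemmas. In section three we deduce
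that a form of degree $2s$ either has length at most $s+1$ and a unique
signature, or has all its signatures $\preceq (s,s)$. Section four
proves the main theorem, together with the signatures of all quartics
and of the whole family $6x^5y+20\la x^3y^3+6xy^5$. Its five statements
are numbered as in \cite{R2}. Section five, on which nothing else
depends, uses a theorem of Causa and Re to confirm Reznick's conjecture
that the law fails in all higher even degrees.

\section{Tools}

The {\it catalecticant} of $p = \sum_k \binom{2s}{k}p_kx^{2s-k}y^k$ is
the quadratic form $H_p = \sum_{i,k=0}^s p_{i+k}z_iz_k$. Let $S(H_p)$
be its signature in the usual sense. The first lemma, a variant of
\cite[Cor.~2.10]{R2}, says that short representations inherit the
quadratic Law of Inertia.

\begin{lemma}\label{L:short}
If $p \in F_{2,2s}$ has an honest representation with badge $(a,b)$,
where $a+b \le s+1$, then $p$ has the unique signature
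$S(p) = (a,b) = S(H_p)$.
\end{lemma}

\begin{proof}
In any representation \eqref{E:rep} we have
$p_k = \sum_j c_j\al_j^{2s-k}\be_j^k$, and so
\begin{equation*}
H_p = \sum_{j=1}^r c_jL_j^2, \qquad
L_j = \sum_{i=0}^s \al_j^{s-i}\be_j^i z_i.
\end{equation*}
For the given representation the $L_j$ are linearly independent, by
Vandermonde. Thus $S(H_p) = (a,b)$, and $H_p$ is positive definite on a
subspace $V$ of dimension $a$. If another representation had fewer than
$a$ positive terms, the corresponding $L_j$ would all vanish at some
non-zero point of $V$, forcing $H_p \le 0$ there. So every
representation has at least $a$ positive terms and, likewise, at least
$b$ negative terms.
\end{proof}

The next statement is Gaussian quadrature for a measure with $s+1$
atoms; compare \cite[Thm.~2.9(3)]{R2}. The relation between the weights
and the polynomials $h,k$ in its proof is familiar from the inverse
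problem for Jacobi matrices \cite{BG}.

\begin{lemma}\label{L:swap}
If $t_0 < \dots < t_s$ and $w_0,\dots,w_s > 0$, then there exist real
$u_1,\dots,u_s$ and positive $v_0,\dots,v_s$ such that
\begin{equation*}
\sum_{i=0}^s w_i(x+t_iy)^{2s} = v_0y^{2s} + \sum_{i=1}^s v_i(x+u_iy)^{2s}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $h(t) = \prod_i (t-t_i)$, let $k$ be the polynomial of degree at
most $s$ with $k(t_i) = 1/(w_ih'(t_i))$ for all $i$, and let $F = hk$.
Then $F(t_i)=0$ and $F'(t_i) = 1/w_i > 0$, so $F$ has another zero $u_i$
in each interval $(t_{i-1},t_i)$. As $\deg F \le 2s+1$, these are all
the zeros, and they are simple. Hence $F'(u_i) < 0$, and the leading
coefficient $\kappa$ of $F$ is positive. Lagrange interpolation at the
$2s+1$ zeros gives
\begin{equation*}
(x+ty)^{2s} = \sum_{F(z)=0} \frac{(x+zy)^{2s}}{F'(z)}\cdot\frac{F(t)}{t-z}.
\end{equation*}
Comparing coefficients of $t^{2s}$ yields the claim, with
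$v_0 = 1/\kappa$ and $v_i = -1/F'(u_i)$.
\end{proof}

The last lemma is needed neither for uniqueness in degree four nor for
its failure in degree six; it identifies the signature of a form that
splits. The statement is in \cite[Cor.~4.11]{R3}, and the argument
adapts that of Comon and Ottaviani \cite[Prop.~3.1]{CO}.

\begin{lemma}\label{L:split}
If $p \in F_{2,d}$ splits and is not a multiple of a $d$-th power, then
its length is at least $d$.
\end{lemma}

\begin{proof}
Suppose \eqref{E:rep} is honest and $2 \le r < d$. Applying
$\prod_{j=3}^r(\be_j\partial_x - \al_j\partial_y)$ leaves
$\mu_1\ell_1^m + \mu_2\ell_2^m$, with $\mu_1\mu_2 \neq 0$ and
$m = d-r+2 \ge 3$. This does not split, because $\mu_1t^m+\mu_2$ has a
non-real zero. But by Rolle's Theorem, every non-zero directional
derivative of a form that splits also splits.
\end{proof}

\section{Signatures}

The idea of rewriting the positive terms so that one of them merges
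with another term is taken from the proof of \cite[Thm.~3.1]{R2}.

\begin{theorem}\label{T:two}
Let $p \in F_{2,2s}$ have length $r$.
\begin{enumerate}
\item If $r \le s+1$, then $p$ has the unique signature $S(H_p)$.
\item If $r \ge s+2$, then every signature of $p$ is $\preceq (s,s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma \ref{L:short}. For (2), take an honest representation
whose badge $(a,b)$ is a signature, and suppose $a \ge s+1$. Since
$a+b \ge s+2$, we can select $s+1$ positive terms and one further term.
Change variables so that the further term is a multiple of $y^{2s}$. By
honesty, the other selected terms are $w_i(x+t_iy)^{2s}$ with distinct
$t_i$. Rewriting them by Lemma \ref{L:swap} gives a representation with
the same badge, in which $y^{2s}$ occurs twice. Collecting terms lowers
the badge, a contradiction. So $a \le s$, and the same argument for
$-p$ gives $b \le s$.
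\end{proof}

The symmetry used next is that of \cite[Lemma 4.6]{R2}.

\begin{corollary}\label{C:top}
Let $p \in F_{2,2s}$ have length $r \ge s+2$.
\begin{enumerate}
\item If $r \ge 2s$, then $r=2s$ and $\mathcal S(p) = \{(s,s)\}$.
\item If $r = 2s-1$ and $p(x,-y) = -p(x,y)$, then
$\mathcal S(p) = \{(s-1,s),(s,s-1)\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every signature $(a,b)$ has $a,b \le s$ and $a+b \ge r$, which proves
(1). In (2), the badge of a shortest representation is a signature, so
it is $(s-1,s)$ or $(s,s-1)$. Replacing $y$ by $-y$ and negating gives
a shortest representation with the other badge. The only remaining
candidate, $(s,s)$, is then not minimal.
\end{proof}

\section{Quartics and sextics}

\begin{theorem}\label{T:quartic}
Every $p \in F_{2,4}$ has exactly one signature.
\end{theorem}

\begin{proof}
Apply Theorem \ref{T:two} with $s=2$. If the length is at most $3$, the
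signature is unique. Otherwise every signature $(a,b)$ has $a,b \le 2$
and $a+b \ge 4$, and so equals $(2,2)$.
\end{proof}

The normal form used in \cite{R2} tells us which case occurs.

\begin{theorem}
If $p \in F_{2,4}$ splits and is not a multiple of a fourth power, then
$S(p) = (2,2)$. For every other quartic, $S(p) = S(H_p)$.
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{L:split} and Corollary
\ref{C:top}(1). For the second, it suffices to show that a non-zero
quartic with a definite quadratic factor has length at most $3$.
Diagonalizing this factor and its cofactor simultaneously, and then
scaling, we may take $p = (x^2+y^2)(x^2+cy^2)$ with $|c| \le 1$. If
$6\rho^2 = 1+c$, then
$p - \frac12(x+\rho y)^4 - \frac12(x-\rho y)^4$ is a multiple of $y^4$.
\end{proof}

In degree six, Theorem \ref{T:two} leaves room for just one kind of
failure.

\begin{corollary}
A binary sextic with more than one signature has exactly the signatures
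$(2,3)$ and $(3,2)$.
\end{corollary}

\begin{proof}
Its signatures satisfy $a,b \le 3$ and $a+b \ge 5$, and are pairwise
incomparable.
\end{proof}

\begin{theorem}\label{T:sextic}
The sextic $q_\la = 6x^5y + 20\la x^3y^3 + 6xy^5$ satisfies
\begin{equation*}
\mathcal S(q_\la) =
\begin{cases}
\{(1,1)\} & \text{if } \la = 1,\\
\{(2,2)\} & \text{if } \la > 0,\ \la \neq 1,\\
\{(2,3),(3,2)\} & \text{if } -\frac35 < \la \le 0,\\
\{(3,3)\} & \text{if } \la \le -\frac35.
\end{cases}
\end{equation*}
\end{theorem}

\begin{corollary}
Binary sextics do not obey the Law of Inertia.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{T:sextic}]
Separate a sixth power into its even and odd parts in $y$, writing
$(x+ty)^6 = E_{t^2} + t\,O_{t^2}$, where
\begin{align*}
E_u &= x^6 + 15u\,x^4y^2 + 15u^2x^2y^4 + u^3y^6,\\
O_u &= 6x^5y + 20u\,x^3y^3 + 6u^2xy^5.
\end{align*}
For $u>0$, the forms $E_u$ and $O_u$ are multiples of the sum and the
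difference of the two powers $(x \pm \sqrt u\,y)^6$. For $u \neq v$, the
system
\begin{equation}\label{E:sys}
A+B = 1, \qquad Au+Bv = m, \qquad Au^2+Bv^2 = n
\end{equation}
has a solution $(A,B)$ exactly when $(m,n)$ lies on the line through
$(u,u^2)$ and $(v,v^2)$; that is, when
\begin{equation}\label{E:secant}
n = (u+v)m - uv.
\end{equation}
{\it If $m>0$, then for every $n$ this holds for some $u>v>0$.} Indeed,
take $v = (um-n)/(u-m)$, which tends to $m$ as $u \to \infty$.

Suppose $\la>0$. Taking $(m,n) = (\la,1)$ gives $q_\la = AO_u+BO_v$. If
$\la \neq 1$, then $n \neq m^2$, so $AB \neq 0$ and we have an honest
representation with badge $(2,2)$. Also $q_1 = O_1$ has badge $(1,1)$.
Lemma \ref{L:short} now settles the first two cases.

Suppose $-\frac35 < \la \le 0$. By Corollary \ref{C:top}(2), we need
only show that $q_\la$ has length $5$. Expanding gives
\begin{equation}\label{E:turn}
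\frac{q_\la(x+y,x-y)}{4(3+5\la)} = x^6 + 15m\,x^4y^2 - 15m\,x^2y^4 - y^6,
\qquad m = \frac{1-\la}{3+5\la}.
\end{equation}
Here $m>0$. Taking $n=-m$ in \eqref{E:sys}, we can write the right side
as $AE_u + BE_v + Cy^6$. So the length is at most $5$.

Now assume that $q_\la$ has an honest representation with at most four
terms, each a multiple of $y^6$ or of some $(x+ty)^6$. The even parts of
these terms sum to zero. By Vandermonde, any four distinct forms among
$y^6$ and the $E_u$ are linearly independent. The terms must therefore
come in pairs
\begin{equation*}
c(x+ty)^6 - c(x-ty)^6 = 2ct\,O_{t^2}, \qquad t \neq 0.
\end{equation*}
Thus $q_\la = AO_u+BO_v$ for some distinct $u,v>0$, where $B$ may be
zero. This is \eqref{E:sys} with $(m,n) = (\la,1)$, and
\eqref{E:secant} gives $1 = (u+v)\la - uv < 0$, which is absurd. The
length is $5$.

Finally, if $\la \le -\frac35$, then the zeros of $6T^2+20\la T+6$ are
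real and positive, so $q_\la$ splits. Lemma \ref{L:split} and Corollary
\ref{C:top}(1) give the last case.
\end{proof}

\begin{example}
When $n=-m$, one solution of \eqref{E:sys} is $(u,v) = (2m+1,2m)$,
$(A,B) = (-m,m+1)$. For $\la = -\frac17$ we have $m=\frac12$, and four
times the form \eqref{E:turn} equals $6E_1 - 2E_2 + 6y^6$. This is
\eqref{E:ex}.
\end{example}

\section{Higher degrees and Open Questions}

Reznick \cite[\S5]{R2} conjectured that uniqueness also fails in every
even degree above six. By Corollary \ref{C:top}(2), it suffices to find
a form of length $2s-1$ that is odd in $y$. Here we quote a theorem of
Causa and Re \cite[Cor.~1]{CR}: {\it a real binary form of degree
$d \ge 3$ with no repeated factor over $\mathbb C$ has length $d$ if and
only if it splits.} Blekherman and Sinn \cite[Thm.~2.2]{BS} extended it
to all forms that are not multiples of $d$-th powers.

\begin{theorem}
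For every $s \ge 3$, the form
\begin{equation*}
p(x,y) = y\int_0^x (t^2-y^2)^{s-1}\,dt \in F_{2,2s}
\end{equation*}
has $\mathcal S(p) = \{(s-1,s),(s,s-1)\}$.
\end{theorem}

\begin{proof}
Differentiation does not increase length, so Lemma \ref{L:split},
applied to $\partial_x p = y(x^2-y^2)^{s-1}$, shows that $p$ has length
at least $2s-1 \ge s+2$. By Corollary \ref{C:top}(1), the length is at
most $2s$.

The polynomial $P(t) = p(t,1)$ has degree $2s-1 \ge 5$. Its derivative
vanishes only at $\pm1$, and $P(\pm1) \neq 0$ because the integrand has
constant sign on $(-1,1)$. So the zeros of $P$ are simple, and by
Rolle's Theorem at most three are real. Thus $p$ has no repeated factor
and does not split. By the quoted theorem its length is not $2s$, so it
is $2s-1$. As $p$ is odd in $y$, Corollary \ref{C:top}(2) applies.
\end{proof}

We have not decided Reznick's questions of whether a form can have
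three signatures, or two signatures with different sums. Theorem
\ref{T:two} leaves few candidates in degree eight. The first would
require $\mathcal S(p) = \{(2,4),(3,3),(4,2)\}$, and the second, up to
the sign of $p$, would require $\mathcal S(p) = \{(2,4),(4,3)\}$. Does
either set occur?

\end{document}
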